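\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{assumption}{Assumptions}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\dd}{\,\mathsf{d}}

\begin{document}

\title[General nonlinearities and the fractional Laplacian]{Global recovery of general nonlinearities in fractional heat and wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{fractional Calder\'on problem, semilinear nonlocal equations, nonlinear Runge approximation, observation at one point}

\begin{abstract}
We prove that the exterior Cauchy data of a semilinear fractional heat equation determine an arbitrary locally bounded Carath\'eodory nonlinearity $q(t,x,z)$ for all values of $z$. No analyticity, differentiability, sign or growth condition is imposed. If $q$ is $C^1$ in $z$ and vanishes at $z=0$, it is enough to measure one real number for each exterior input. For the fractional wave equation we obtain global uniqueness in every dimension, under either a growth condition or a smoothness condition. The main tool is a Runge approximation theorem for the nonlinear equation itself.
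\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the recovery of a zeroth order nonlinear term in heat and wave equations driven by the fractional Laplacian. The linear elliptic model for such questions is the fractional Calder\'on problem of Ghosh, Salo and Uhlmann \cite{GSU20}. Its solution rests on unique continuation for $(-\Delta)^s$ and on the dual Runge approximation property, a form of which appeared in \cite{DSV17}. Uniqueness from a single exterior input was proved in \cite{GRSU20}. Approximation theorems for the linear fractional heat and wave equations can be found in \cite{RS20,War19,KLW22}.

Nonlinear inverse problems are usually treated by one of two methods. The first order linearization of Isakov \cite{Isa93} identifies the nonlinearity at the values taken by solutions, and one must then find out which values these are; see \cite{KU23,JNS23} for local equations. The higher order linearization of \cite{KLU18,FO20,LLLS21} identifies Taylor coefficients.

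Kow, Ma and Sahoo \cite[Theorem~1.1]{KMS23} applied the second method to the fractional heat equation. They assumed that $q(t,x,z)$ has $m+1$ bounded derivatives in $z$ near $z=0$, with $q(\cdot,0)=\partial_zq(\cdot,0)=0$. They showed that the Dirichlet-to-Neumann (DN) map for small inputs, observed on an open exterior cylinder, determines $\partial_z^kq(\cdot,0)$ for $k\le m$. This determines $q$ when $q$ is analytic in $z$. Our aim is to recover the whole function $q$ without these structural assumptions, and from smaller observation sets. We begin with the heat equation.

Throughout, $n\ge1$, $0<s<1$, $T>0$, and $\Omega\subset\R^n$ is a bounded open set with Lipschitz boundary. We put $\Omega^e=\R^n\setminus\overline\Omega$ and $U_T=(0,T)\times U$ for $U\subset\R^n$, and we fix a nonempty open set $W\subset\Omega^e$. All functions are real-valued. For $f\in\Cc(W_T)$ consider
\begin{equation}\label{eq:heat}
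\begin{cases}
\partial_tu+(-\Delta)^su+q(t,x,u)=0&\text{in }\Omega_T,\\
u=f&\text{in }\Omega^e_T,\\
u(0,\cdot)=0&\text{in }\Omega.
\end{cases}
\end{equation}
In the generality considered here, \eqref{eq:heat} may have no solution or many solutions. For a set $V\subset\Omega^e$ we therefore use the Cauchy data
\[
\mathcal C^{\rm heat}_q(V):=\big\{(f,(-\Delta)^su|_{V_T}) : f\in\Cc(W_T),\ u\text{ is a bounded solution of \eqref{eq:heat}}\big\}.
\]
Solutions are defined in Definition~\ref{def:sol}. The function $(-\Delta)^su$ is continuous on $[0,T]\times\Omega^e$ by \eqref{eq:output}, so $V$ may be a single point.

\begin{assumption}
We shall refer to the following conditions on $q:\Omega_T\times\R\to\R$.
\begin{enumerate}
\item[(H.1)] $q$ is measurable in $(t,x)$, continuous in $z$, and bounded on $\Omega_T\times[-R,R]$ for every $R>0$.
\item[(H.2)] There is $L>0$ such that $|q(t,x,z)|\le L|z|$ for $|z|\le1$.
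\item[(H.3)] $q(\cdot,0)=0$, $q$ is differentiable in $z$, and both $q$ and $\partial_zq$ satisfy {\rm(H.1)}.
\end{enumerate}
\end{assumption}

Changing $q$ on a null set of points $(t,x)$ does not change the equation. Thus $q_1=q_2$ will mean that, for almost every $(t,x)\in\Omega_T$, one has $q_1(t,x,z)=q_2(t,x,z)$ for all $z\in\R$. Equality on a product subset of $\Omega_T\times\R$ is understood in the same way.

\begin{thm}[Global uniqueness from Cauchy data]\label{thm:main}
Let $q_1,q_2$ satisfy {\rm(H.1)}, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $V\subset\Omega^e$ is nonempty and open;
\item[(b)] $V=\{y\}$ for some $y\in\Omega^e$, and $q_1,q_2$ satisfy {\rm(H.2)}.
\end{enumerate}
If $\mathcal C^{\rm heat}_{q_1}(V)\subset\mathcal C^{\rm heat}_{q_2}(V)$, then $q_1=q_2$ on $\Omega_T\times\R$.
\end{thm}

The theorem covers nonlinearities that are flat at $z=0$, that are nowhere differentiable, or that cause blow-up. Proposition~\ref{prop:Runge} shows that the Cauchy data set is never empty. Condition (H.2) cannot be omitted from (b); see Appendix~\ref{sec:disc}.

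Under (H.3) there is at most one bounded solution for each $f$. Let $\mathcal D_q$ be the set of those $f$ for which it exists. This set contains all small inputs, by Proposition~\ref{prop:wp}. On $\mathcal D_q$ we define the DN map $\Lambda_q^{\rm heat}f:=(-\Delta)^su|_{[0,T]\times\Omega^e}$.

\begin{thm}[Uniqueness from one number per input]\label{thm:number}
Let $q_1,q_2$ satisfy {\rm(H.3)}. Fix $y\in\Omega^e$, any norm $\|\cdot\|$ on $\Cc(W_T)$, and $\epsilon_0\in(0,\infty]$. Suppose that
\begin{equation}\label{eq:number}
(\Lambda^{\rm heat}_{q_1}f)(T,y)=(\Lambda^{\rm heat}_{q_2}f)(T,y)\quad\text{for all }f\in\mathcal D_{q_1}\cap\mathcal D_{q_2}\text{ with }\|f\|<\epsilon_0.
\end{equation}
Then for every compact $\Sigma\subset\Omega_T$ there is $\rho>0$ such that $q_1=q_2$ on $\Sigma\times[-\rho,\rho]$. If $\epsilon_0=\infty$, then $q_1=q_2$ on $\Omega_T\times\R$.
\end{thm}

Theorem~\ref{thm:number} contains \cite[Theorem~1.1]{KMS23}. Indeed, the nonlinearities considered there satisfy (H.3) after a cut-off in $z$, which does not affect small solutions. From the same small inputs, observed at one point of space-time, we recover $q$ in a neighborhood of $z=0$ and not only its Taylor coefficients.

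If the observation set is open, one can instead reduce the inputs to a line.

\begin{cor}[Recovery from a one-dimensional space of inputs]\label{cor:ray}
Let $q_1,q_2$ satisfy {\rm(H.3)} and $zq_j(t,x,z)\ge-bz^2$ for some $b\ge0$. Then $\mathcal D_{q_j}=\Cc(W_T)$. Let $V\subset\Omega^e$ be nonempty and open, fix $0\le g\in\Cc(W_T)$, and put $J=\{t:g(t,\cdot)\not\equiv0\}$. If $\Lambda^{\rm heat}_{q_1}(\lambda g)=\Lambda^{\rm heat}_{q_2}(\lambda g)$ in $V_T$ for all $\lambda\in\R$, then $q_1=q_2$ on $J\times\Omega\times\R$.
\end{cor}

We next turn to the fractional wave equation
\begin{equation}\label{eq:wave}
\begin{cases}
\partial_t^2u+(-\Delta)^su+q(t,x,u)=0&\text{in }\Omega_T,\\
u=f&\text{in }\Omega^e_T,\\
u(0,\cdot)=\partial_tu(0,\cdot)=0&\text{in }\Omega.
\end{cases}
\end{equation}
We define $\mathcal C_q^{\rm wave}(V)$ using finite energy solutions, and $\mathcal D_q$ and $\Lambda_q^{\rm wave}$ using bounded solutions. Here we need one of two further conditions.
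\begin{enumerate}
\item[(H.4)] Either $2s>n$, or $|q(t,x,z)|\le C(1+|z|^\sigma)$ for some $\sigma>1$ with $\sigma(n-2s)\le n$.
\item[(H.5)] Let $k$ be the least even integer larger than $n/(2s)$. We have $q(\cdot,0)=0$, the map $(t,z)\mapsto q(t,x,z)$ is in $C^{k+2}([0,T]\times\R)$ for each $x$, and $\partial_t^i\partial_z^jq$ satisfies (H.1) for $i+j\le k+2$.
\end{enumerate}

\begin{thm}[Global uniqueness for the wave equation]\label{thm:wave}
Let $n\ge1$ and $0<s<1$ be arbitrary.
\begin{enumerate}
\item[(i)] Theorem~\ref{thm:main} holds with $\mathcal C^{\rm wave}$ in place of $\mathcal C^{\rm heat}$, provided that $q_1,q_2$ also satisfy {\rm(H.4)}.
\item[(ii)] Suppose that $q_1,q_2$ satisfy {\rm(H.5)}, or that they satisfy {\rm(H.3)} and $2s>n$. Then Theorem~\ref{thm:number} holds for \eqref{eq:wave}, with the equality in \eqref{eq:number} replaced by $(\Lambda^{\rm wave}_{q_1}f)(\cdot,y)=(\Lambda^{\rm wave}_{q_2}f)(\cdot,y)$ on $(0,T)$.
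\end{enumerate}
\end{thm}

We now compare these statements with the closest results known to us. For fractional diffusion, Li \cite{Li22} recovered nonlinearities of fractional power type. For \eqref{eq:wave}, \cite[Theorem~1.3]{KMS23} gives Taylor coefficients when $n=1$ and $s>1/2$. The obstacle in other cases, explained in \cite[Appendix~B]{KMS23}, is the construction of bounded solutions; we remove it under (H.5). Lin, Tyni and Zimmermann treated all dimensions, for time-independent homogeneous \cite{LTZ24a} and polyhomogeneous \cite{LTZ24b} nonlinearities with the growth in (H.4). For $0<s<1$, Theorem~\ref{thm:wave}(i) removes their homogeneity, sign and differentiability assumptions and allows dependence on $t$. Taylor coefficients and power type terms in related nonlocal equations are recovered in \cite{LiuLin23,FYZ24,Zim26}; see also \cite{KW23}. For the stationary equation, Lai and Lin \cite{LL19} determined a nonlinearity with $0\le\partial_zq\le M$ on the set of values reached by solutions. Observation at one exterior point was recently introduced by Harrach and Lin \cite{HL26} for the linear stationary equation.

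Several of our arguments have earlier sources. Deducing the equality of two solutions from unique continuation is the idea of \cite{GRSU20,LL19}. Schauder's theorem is a classical tool for the approximate controllability of semilinear equations \cite{Nai87,FPZ95}. Section~\ref{sec:lin} uses the linearization of \cite{Isa93}, together with a duality and positivity argument like that of \cite{HL26}. Covering the range of $z$ by a family of solutions is in the spirit of \cite{KU23,JNS23}. The main new steps are the approximation of arbitrary trajectories by solutions of the nonlinear equation (Proposition~\ref{prop:Runge}), the use of short pulses in place of linearization (Section~\ref{sec:point}), and the $L^\infty$ theory of Section~\ref{sec:wave}.

Section~\ref{sec:forward} sets up the forward problems, and Section~\ref{sec:Runge} contains the nonlinear Runge approximation. In Section~\ref{sec:inverse} we prove all the results above except the case (H.5) of Theorem~\ref{thm:wave}, which is completed in Section~\ref{sec:wave}. Appendix~\ref{sec:disc} comments on the hypotheses.

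\section{The forward problem for the fractional diffusion and wave equations}\label{sec:forward}

We handle both equations together. The order of the time derivative is denoted by $\ell\in\{1,2\}$.

\subsection{Fractional Sobolev spaces}

Functions on $\Omega$ are extended by zero, and $(\cdot,\cdot)$ is the inner product of $L^2(\Omega)$. Let $\tilde H^s(\Omega)$ be the closure of $\Cc(\Omega)$ in $H^s(\R^n)$, with the equivalent norm $\|(-\Delta)^{s/2}\phi\|_{L^2(\R^n)}$. It embeds compactly into $L^2(\Omega)$. It embeds continuously into $L^{2\sigma}(\Omega)$ if $1\le\sigma<\infty$ and $\sigma(n-2s)\le n$, and into $L^\infty(\Omega)$ if $2s>n$; see \cite{DNPV12}.

Let $A$ be the self-adjoint operator in $L^2(\Omega)$ with $\|A^{1/2}\phi\|_{L^2(\Omega)}=\|\phi\|_{\tilde H^s(\Omega)}$ and form domain $\tilde H^s(\Omega)$. It is positive and has a compact inverse. If $\phi\in\Cc(\Omega)$, then $A\phi=(-\Delta)^s\phi|_\Omega$ is bounded. The semigroup $e^{-tA}$ has a strictly positive kernel, dominated by that of $e^{-t(-\Delta)^s}$; see \cite[Section~2]{CS97}. The latter kernel has integral one and is at most $Ct^{-n/(2s)}$. Hence
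\begin{equation}\label{eq:semigroup}
\|e^{-tA}\|_{L^\infty\to L^\infty}\le1,\qquad\|e^{-tA}\|_{L^r\to L^\infty}\le Ct^{-\frac n{2sr}}\quad(2\le r<\infty).
\end{equation}

\subsection{The linear equation}

Put $P=\partial_t^\ell+A$. Let $E(t)=e^{-tA}$ if $\ell=1$, and $E(t)=A^{-1/2}\sin(tA^{1/2})$ if $\ell=2$. For $F\in L^2(\Omega_T)$, the unique weak solution of $Pw=F$ with zero initial and exterior data is
\[
(SF)(t)=\int_0^tE(t-r)F(r)\dd r.
\]
By the standard energy estimates, $S$ is bounded from $L^2(\Omega_T)$ to $C([0,T];\tilde H^s(\Omega))\cap H^1(0,T;L^2(\Omega))$. The identity $PSF=F$ and the Arzel\`a--Ascoli theorem then show that
\begin{equation}\label{eq:compact}
S:L^2(\Omega_T)\to C([0,T];L^2(\Omega))\quad\text{is injective and compact.}
\end{equation}
For $v\in\Cc(\Omega_T)$ we have $Pv\in L^\infty(\Omega_T)$ and $v=SPv$. Define
\[
\begin{array}{llll}
Y=L^\infty(\Omega),&Z=L^\infty(\Omega),&p=2+\frac n{2s}&\text{if }\ell=1,\\[2pt]
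Y=\tilde H^s(\Omega),&Z=L^2(\Omega),&p=2&\text{if }\ell=2.
\end{array}
\]
Then, for $0\le t\le T$,
\begin{equation}\label{eq:S}
\|(SF)(t)\|_Y\le\int_0^t\|F(r)\|_Z\dd r,\qquad\|(SF)(t)\|_Y\le C_0\|F\|_{L^p(\Omega_T)}.
\end{equation}
For $\ell=2$ this follows from the spectral theorem. For $\ell=1$ it follows from \eqref{eq:semigroup} and H\"older's inequality, since $p-1>n/(2s)$.

Let $a\in L^\infty(\Omega_T)$, regarded as a multiplication operator. We have $\|S(aw)(t)\|_{L^2}\le C\int_0^t\|w(r)\|_{L^2}\dd r$. Hence $I+Sa$ is invertible on $L^2(\Omega_T)$ by a Neumann series, and $S_a:=(I+Sa)^{-1}S$ is the solution operator of $P+a$.

\begin{lem}[Maximum principle]\label{lem:max}
Let $\ell=1$, $a,F\in L^\infty(\Omega_T)$ and $\phi\in L^\infty(\Omega)$. Let $w$ solve $(P+a)w=F$ with $w(0)=\phi$ and zero exterior data, and put $M=\|a\|_{L^\infty}$. If $F,\phi\ge0$, then $w(t)\ge e^{-Mt}e^{-tA}\phi\ge0$. If $\phi=0$ and $a\ge-b$ with $b\ge0$, then $\|w\|_{L^\infty}\le Te^{bT}\|F\|_{L^\infty}$.
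\end{lem}

\begin{proof}
The function $\tilde w=e^{Mt}w$ satisfies $\tilde w=e^{-tA}\phi+S(e^{Mt}F)+S((M-a)\tilde w)$. By \eqref{eq:S}, the Neumann series for this equation converges in $L^\infty(\Omega_T)$. Its terms are nonnegative when $F,\phi\ge0$, which proves the first claim. For the second, use $0\le M-a\le M+b$, \eqref{eq:S} and Gr\"onwall's inequality.
\end{proof}

\subsection{The nonlinear equation}

Let $c_{n,s}>0$ be the constant in the singular integral formula for $(-\Delta)^s$. For $x\in\Omega$, $y\in\Omega^e$ and $f\in\Cc(W_T)$, set
\[
\kappa_y(x)=\frac{c_{n,s}}{|x-y|^{n+2s}},\qquad(Kf)(t,x)=-(-\Delta)^sf(t,x)=\int_W\kappa_y(x)f(t,y)\dd y.
\]
The function $Kf$ is smooth on $[0,T]\times\overline\Omega$. From now on $u$ stands for the restriction of a solution to $\Omega_T$, so the full solution is $u+f$. We write $q[u](t,x)=q(t,x,u(t,x))$.

\begin{defn}[Solutions]\label{def:sol}
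A solution with input $f$ is a function $u\in C([0,T];L^2(\Omega))$ such that $\sup_t\|u(t)\|_Y<\infty$, $q[u]\in L^2(\Omega_T)$, and
\[
u=S(Kf-q[u]).
\]
\end{defn}

These are the bounded weak solutions of \eqref{eq:heat} when $\ell=1$, and the finite energy weak solutions of \eqref{eq:wave} when $\ell=2$. The measured quantity is
\begin{equation}\label{eq:output}
(-\Delta)^s(u+f)(t,y)=(-\Delta)^sf(t,y)-(u(t),\kappa_y),\qquad y\in\Omega^e.
\end{equation}

We call $q$ \emph{admissible} if it satisfies (H.1) and, when $\ell=2$, also (H.4). Given $R\ge1$, we split $q=q^\flat+q^\sharp$, where
\begin{equation}\label{eq:split}
q^\flat(t,x,z)=q\big(t,x,\max\{-R,\min\{z,R\}\}\big).
\end{equation}
If $u_i\to u$ in measure, then $q^\flat[u_i]\to q^\flat[u]$ and $q^\sharp[u_i]\to q^\sharp[u]$ in measure. Since $q^\flat$ is bounded, the first convergence also holds in $L^r$ for all $r<\infty$.

\begin{lem}\label{lem:size}
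Let $q$ be admissible and $R\ge1$. There are $C_R,\eta_0>0$ and $\sigma>1$ such that, for almost every $t$:
\begin{enumerate}
\item[(i)] If $\|\phi\|_Y\le R$, then $\|q(t,\cdot,\phi)\|_Z\le C_R$. Under {\rm(H.2)} we also have $\|q(t,\cdot,\phi)\|_Z\le C_R\|\phi\|_Y$.
\item[(ii)] If $\|\phi\|_{L^\infty}\le R-1$ and $\|h\|_Y\le\eta_0$, then $\|q^\sharp(t,\cdot,\phi+h)\|_Z\le C_R\|h\|_Y^\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\ell=1$ or $2s>n$, then $Y\subset L^\infty(\Omega)\subset Z$. In this case (i) is immediate, and the left side of (ii) vanishes once $\|h\|_{L^\infty}\le1$.

Otherwise take $\sigma$ from (H.4), so that $Y\subset L^{2\sigma}(\Omega)$. Under (H.2) the growth bound improves to $|q|\le C(|z|+|z|^\sigma)$, and (i) follows. At a point where $q^\sharp(t,\cdot,\phi+h)\ne0$ we have $|\phi+h|>R$. There $|h|\ge1$ and $|\phi+h|\le R|h|$. Thus $|q^\sharp(t,\cdot,\phi+h)|\le C|h|^\sigma$, which gives (ii).
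\end{proof}

\subsection{Well-posedness for differentiable nonlinearities}

Let $X_\infty=L^\infty(\Omega_T)\cap C([0,T];L^2(\Omega))$, a closed subspace of $L^\infty(\Omega_T)$. For $q$ satisfying (H.3), put
\[
\Phi_q(u)=u+Sq[u].
\]
The bounded solutions with input $f$ are exactly the $u\in X_\infty$ with $\Phi_q(u)=SKf$. There is at most one, because $\Phi_q$ is injective on $X_\infty$. Indeed, if $\Phi_q(u)=\Phi_q(\tilde u)$, then $(I+Sa)(u-\tilde u)=0$ for some $a\in L^\infty(\Omega_T)$.

Consider the following property of a Banach space $X$ continuously embedded in $X_\infty$.
\begin{enumerate}
\item[(P.1)] $X$ contains $\mathcal R:=\{SKf:f\in\Cc(W_T)\}$, the map $\Phi_q:X\to X$ is $C^1$, and $\Phi_q'(u)=I+S\,\partial_zq[u]$ is invertible on $X$ for every $u\in X$.
\end{enumerate}

\begin{prop}[Well-posedness]\label{prop:wp}
Let $q$ satisfy {\rm(H.3)}. If $X$ satisfies {\rm(P.1)}, then $\Phi_q$ is a $C^1$ diffeomorphism from $X$ onto an open set $\mathcal O_q\subset X$ containing $0$. Whenever $SKf\in\mathcal O_q$, the unique bounded solution with input $f$ is $\Phi_q^{-1}(SKf)$. If $\ell=1$ or $2s>n$, then $X=X_\infty$ satisfies {\rm(P.1)}.
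\end{prop}

\begin{proof}
The first two claims follow from injectivity and the inverse function theorem. If $\ell=1$ or $2s>n$, then $S:L^p(\Omega_T)\to X_\infty$ is bounded by \eqref{eq:S}. The map $u\mapsto\partial_zq[u]$ is continuous from $X_\infty$ to $L^p(\Omega_T)$ by dominated convergence. The formula $q[u+w]-q[u]=w\int_0^1\partial_zq[u+rw]\dd r$ now shows that $u\mapsto q[u]$ is $C^1$ between these spaces. Finally, for $a\in L^\infty(\Omega_T)$, \eqref{eq:S} gives $\|S(aw)(t)\|_{L^\infty}\le C\int_0^t\|w(r)\|_{L^\infty}\dd r$. Hence the Neumann series inverts $I+Sa$ on $X_\infty$.
\end{proof}

\section{The Runge approximation for the nonlinear equations}\label{sec:Runge}

We use unique continuation in the form given in \cite[Theorem~1.2]{GSU20}.

\begin{lem}[Antilocality]\label{lem:UCP}
Let $h\in H^\alpha(\R^n)$ for some $\alpha\in\R$. If $h$ and $(-\Delta)^sh$ vanish on the same nonempty open set, then $h=0$.
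\end{lem}

\begin{lem}\label{lem:dense}
Let $2\le r<\infty$, and let $m\ge0$ be an integer. Every $F\in W^{m,r}(0,T;L^r(\Omega))$ that vanishes near $t=0$ and $t=T$ is a limit, in this space, of functions $Kf$ with $f\in\Cc(W_T)$. In particular, these functions are dense in $L^r(\Omega_T)$.
\end{lem}

\begin{proof}
Suppose that $h\in L^{r'}(\Omega)$ annihilates $Kg$ for all time-independent $g\in\Cc(W)$. Then $(-\Delta)^sh(y)=-\int_\Omega\kappa_yh\dd x=0$ for $y\in W$. Since $h\in L^1(\R^n)\subset H^{-n}(\R^n)$ vanishes in $W$, Lemma~\ref{lem:UCP} gives $h=0$. Thus the functions $Kg$ are dense in $L^r(\Omega)$. Now approximate $F$ by finite sums $\sum_i\theta_i(t)\phi_i(x)$ with $\theta_i\in\Cc((0,T))$ and $\phi_i\in L^r(\Omega)$, and approximate each $\phi_i$ by some $Kg_i$.
\end{proof}

Exterior inputs can therefore imitate any interior source, including one that almost cancels the nonlinear term. That term depends on the solution, so we choose the input and the solution together by a fixed point argument.

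\begin{prop}[Nonlinear Runge approximation]\label{prop:Runge}
Let $q$ be admissible, $v\in\Cc(\Omega_T)$ and $\epsilon>0$. There are $f\in\Cc(W_T)$ and a solution $u$ with input $f$ such that
\[
\sup_{0\le t\le T}\|u(t)-v(t)\|_Y\le\epsilon.
\]
If $q(\cdot,0)=0$ and $v\in\Cc((t_0,T)\times\Omega)$, then $f$ and $u$ can be chosen to vanish for $t\le t_0$.
\end{prop}

\begin{proof}
\textbf{Step 1: A compact convex set.} Use \eqref{eq:split} with $R=\|v\|_{L^\infty}+1$. For $\eta>0$ let
\[
B=\{v+SG:\|G\|_{L^p(\Omega_T)}\le\eta\},
\]
with the topology of $L^2(\Omega_T)$. A closed ball of $L^p(\Omega_T)$ is weakly compact in $L^2(\Omega_T)$. Hence $B$ is convex and, by \eqref{eq:compact}, compact. By \eqref{eq:S} and Lemma~\ref{lem:size}(ii), we can fix $\eta$ so small that every $u\in B$ satisfies
\begin{equation}\label{eq:tail}
\sup_t\|u(t)-v(t)\|_Y\le C_0\eta\le\min\{\epsilon,\eta_0\},\qquad\|q^\sharp[u]\|_{L^p(\Omega_T)}\le C\eta^\sigma\le\eta/2.
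\end{equation}

\textbf{Step 2: Choice of the input.} The map $N(u)=Pv+q^\flat[u]$ is continuous from $B$ to $L^p(\Omega_T)$, so $N(B)$ is compact. By Lemma~\ref{lem:dense}, there are $f_1,\dots,f_m\in\Cc(W_T)$ such that the open balls of radius $\eta/2$ centered at the $Kf_i$ cover $N(B)$. For $u\in B$ put
\[
\alpha_i(u)=\max\{0,\eta/2-\|N(u)-Kf_i\|_{L^p}\},\qquad f_u=\frac{\sum_i\alpha_i(u)f_i}{\sum_i\alpha_i(u)}\in\Cc(W_T).
\]
Then $u\mapsto Kf_u$ is continuous from $B$ to $L^p(\Omega_T)$, and $\|Kf_u-N(u)\|_{L^p}\le\eta/2$.

\textbf{Step 3: The fixed point.} Define $\Psi(u)=S(Kf_u-q[u])$. Since $v=SPv$,
\[
\Psi(u)=v+S\big(Kf_u-N(u)-q^\sharp[u]\big).
\]
By Step 2 and \eqref{eq:tail}, $\Psi$ maps $B$ into $B$. If $u_i\to u$ in $B$, then $q^\sharp[u_i]$ is bounded in $L^2(\Omega_T)$ and converges to $q^\sharp[u]$ in measure, hence weakly. By \eqref{eq:compact}, $Sq^\sharp[u_i]\to Sq^\sharp[u]$ in norm. Thus $\Psi$ is continuous, and Schauder's theorem gives $u\in B$ with $\Psi(u)=u$. This $u$ is a solution with input $f_u$, and \eqref{eq:tail} is the required estimate.

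For the last claim, apply the result on the time interval $(t_0,T)$ and extend $f$ and $u$ by zero.
\end{proof}

\section{The inverse problems}\label{sec:inverse}

\subsection{Observation on an open set}\label{sec:open}

\begin{lem}\label{lem:same}
Let $u_j$ be a solution for $q_j$, $j=1,2$, with the same input. If the quantities \eqref{eq:output} agree in $V_T$ for a nonempty open $V\subset\Omega^e$, then $u_1=u_2$ and $q_1[u_1]=q_2[u_1]$.
\end{lem}

\begin{proof}
For each $t$, the function $u_1(t)-u_2(t)$ and its fractional Laplacian vanish in $V$. Lemma~\ref{lem:UCP} gives $u_1=u_2$, and the second claim follows because $S$ is injective.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:wave}{\rm(i)} in case {\rm(a)}]
Let $v\in\Cc(\Omega_T)$. By Proposition~\ref{prop:Runge}, there are solutions $u^{(i)}$ for $q_1$ that converge to $v$ in $L^2(\Omega_T)$, and we may assume that they converge almost everywhere. The inclusion of the Cauchy data and Lemma~\ref{lem:same} give $q_1[u^{(i)}]=q_2[u^{(i)}]$. By continuity in $z$,
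\begin{equation}\label{eq:allv}
q_1[v]=q_2[v]\quad\text{a.e., for every }v\in\Cc(\Omega_T).
\end{equation}
Exhaust $\Omega_T$ by a sequence of compact sets, and take $v$ equal to a rational constant on one of them. This involves countably many $v$. Hence, outside one null set of points $(t,x)$, we have $q_1(t,x,z)=q_2(t,x,z)$ for all rational $z$, and so for all real $z$.
\end{proof}

\subsection{Observation at one point}\label{sec:point}

Lemma~\ref{lem:same} is no longer available. Instead we keep the system at rest until a time $t_0$, drive it quickly to a prescribed state $\phi$, and read the measurement before the two solutions have had time to separate.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:wave}{\rm(i)} in case {\rm(b)}]
\textbf{Step 1: Choice of $t_0$.} Let $R\in\mathbb N$. By (H.1) and the separability of $C([-R,R])$, the map $t\mapsto q_j(t,\cdot,\cdot)$ is Bochner integrable with values in $L^1(\Omega;C([-R,R]))$. By Lebesgue's differentiation theorem, almost every $t_0\in(0,T)$ satisfies
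\begin{equation}\label{eq:Leb}
\lim_{\tau\downarrow0}\int_0^1\!\!\int_\Omega\sup_{|z|\le R}|q_j(t_0+\tau r,x,z)-q_j(t_0,x,z)|\dd x\dd r=0
\end{equation}
for $j=1,2$ and all $R\in\mathbb N$. Fix such a $t_0$, a function $\phi\in\Cc(\Omega)$, and an integer $R\ge\|\phi\|_{L^\infty}+1$.

\textbf{Step 2: A short pulse.} For $0<\tau<\min\{1,T-t_0\}$, choose $\theta\in\Cc((t_0,T))$ with $0\le\theta\le1$ and $\theta=1$ on $[t_0+\tau^2,t_0+\tau]$. Proposition~\ref{prop:Runge} gives an input $f$ and a solution $u_1$ for $q_1$, both vanishing for $t\le t_0$, such that $\|u_1(t)-\theta(t)\phi\|_Y\le\tau$ for all $t$. By hypothesis and \eqref{eq:output}, there is a solution $u_2$ for $q_2$ with the same input and
\begin{equation}\label{eq:orth}
(u_2(t)-u_1(t),\kappa_y)=0\qquad(0<t<T).
\end{equation}
For $t\le t_0$, \eqref{eq:S} and Lemma~\ref{lem:size}(i) give $\|u_2(t)\|_Y\le C\int_0^t\|u_2(r)\|_Y\dd r$, with $C$ depending on $u_2$. Hence $u_2=0$ for $t\le t_0$.

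Put $G=q_1[u_1]-q_2[u_2]$, so that $u_2-u_1=SG$ and $G=0$ for $t\le t_0$. The function $\beta(t)=\int_{t_0}^t\|G(r)\|_Z\dd r$ is finite and continuous on $[t_0,T]$, and $\|u_2(t)-u_1(t)\|_Y\le\beta(t)$. As long as $\beta(t)\le1$, we have $\|u_j(t)\|_Y\le\|\phi\|_Y+2$. Lemma~\ref{lem:size}(i) then gives $\|G(t)\|_Z\le C_1$, with $C_1$ independent of $\tau$. If $C_1\tau<1$, it follows by continuity that $\beta\le C_1\tau$ on $[t_0,t_0+\tau]$. Therefore
\begin{equation}\label{eq:close}
\|u_j(t)-\theta(t)\phi\|_Y\le(1+C_1)\tau\qquad(t_0\le t\le t_0+\tau,\ j=1,2).
\end{equation}

\textbf{Step 3: The limit $\tau\to0$.} Let $U_j(r,x)=u_j(t_0+\tau r,x)$. By \eqref{eq:close}, $U_j\to\phi$ in $L^2((0,1)\times\Omega)$. Using \eqref{eq:split}, write
\begin{align*}
q_j(t_0+\tau r,x,U_j)-q_j(t_0,x,\phi)={}&q_j^\sharp(t_0+\tau r,x,U_j)\\
&+\big(q_j^\flat(t_0+\tau r,x,U_j)-q_j^\flat(t_0,x,U_j)\big)\\
&+\big(q_j^\flat(t_0,x,U_j)-q_j^\flat(t_0,x,\phi)\big).
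\end{align*}
Each term on the right tends to zero in $L^2((0,1)\times\Omega)$. For the first, use \eqref{eq:close} and Lemma~\ref{lem:size}(ii). The second is uniformly bounded and tends to zero in $L^1$ by \eqref{eq:Leb}. The third is uniformly bounded and tends to zero in measure. Thus $G(t_0+\tau r,x)\to(q_1-q_2)(t_0,x,\phi(x))$ in $L^2((0,1)\times\Omega)$.

Evaluating \eqref{eq:orth} at $t_0+\tau$ and dividing by $\tau^\ell$, we get
\[
\int_0^1\big(G(t_0+\tau r),\ \tau^{1-\ell}E(\tau(1-r))\kappa_y\big)\dd r=0.
\]
By the spectral theorem, $t^{1-\ell}E(t)\kappa_y\to\kappa_y$ in $L^2(\Omega)$ as $t\downarrow0$. So the second factor tends to $(1-r)^{\ell-1}\kappa_y$ in $L^2(\Omega)$, uniformly in $r$. We obtain
\begin{equation}\label{eq:identity}
\int_\Omega(q_1-q_2)(t_0,x,\phi(x))\,\kappa_y(x)\dd x=0\quad\text{for all }\phi\in\Cc(\Omega).
\end{equation}

\textbf{Step 4: Conclusion.} Let $z$ be rational and let $U\subset\Omega$ be an open ball. In \eqref{eq:identity}, let $\phi$ tend to $z\mathbf 1_U$ pointwise and boundedly. Since $q_j(\cdot,0)=0$, this gives $\int_U(q_1-q_2)(t_0,x,z)\kappa_y(x)\dd x=0$. As $U$ is arbitrary and $\kappa_y>0$, we have $q_1(t_0,\cdot,z)=q_2(t_0,\cdot,z)$ almost everywhere. Fubini's theorem and continuity in $z$ finish the proof.
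\end{proof}

\subsection{First order linearization}\label{sec:lin}

Define $\mathcal Mu=(u(T),\kappa_y)\in\R$ if $\ell=1$, and $\mathcal Mu=(u(\cdot),\kappa_y)\in C([0,T])$ if $\ell=2$. This is a bounded linear map on $C([0,T];L^2(\Omega))$, and hence on $X_\infty$.

\begin{lem}\label{lem:linear}
Let $a_1,a_2\in L^\infty(\Omega_T)$. If $\mathcal MS_{a_1}Kg=\mathcal MS_{a_2}Kg$ for all $g\in\Cc(W_T)$, then $a_1=a_2$.
\end{lem}

\begin{proof}
For $\ell=2$, apply the result of Section~\ref{sec:point} to the functions $a_j(t,x)z$. For $\ell=1$, let $\psi_j$ be the weak solution of $(-\partial_t+A+a_j)\psi_j=0$ with $\psi_j(T)=\kappa_y$ and zero exterior data. Integration by parts in $t$ gives $\mathcal MS_{a_j}F=\int_0^T(F,\psi_j)\dd t$ for $F\in L^2(\Omega_T)$. Lemma~\ref{lem:dense} then implies $\psi_1=\psi_2$, so $(a_1-a_2)\psi_1=0$. By Lemma~\ref{lem:max} with time reversed, $\psi_1(T-t)\ge e^{-Mt}e^{-tA}\kappa_y>0$.
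\end{proof}

\begin{lem}\label{lem:sweep}
Let $\lambda\mapsto u_\lambda$ be Lipschitz from $[-\lambda_0,\lambda_0]$ to $L^\infty(\Omega_T)$, and suppose that $q_1[u_\lambda]=q_2[u_\lambda]$ for every $\lambda$. Then, for almost every $(t,x)$, we have $q_1(t,x,z)=q_2(t,x,z)$ for all $z$ between $u_{-\lambda_0}(t,x)$ and $u_{\lambda_0}(t,x)$.
\end{lem}

\begin{proof}
Restrict $\lambda$ to rational multiples of $\lambda_0$. For $(t,x)$ outside one null set, the function $\lambda\mapsto u_\lambda(t,x)$ is then Lipschitz and takes values in the closed set $\{z:q_1(t,x,z)=q_2(t,x,z)\}$. The same holds for its continuous extension, to which we apply the intermediate value theorem.
\end{proof}

Besides (P.1), we need an approximation property of the space $X$.
\begin{enumerate}
\item[(P.2)] Every $v\in\Cc(\Omega_T)$ lies in $X$, and $\Phi_q(v)$ lies in the closure $\overline{\mathcal R}$ of $\mathcal R$ in $X$.
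\end{enumerate}

\begin{prop}\label{prop:C1}
Let $q_1,q_2$ satisfy {\rm(H.3)}, and let $X$ satisfy {\rm(P.1)} and {\rm(P.2)} for both. With $\|\cdot\|$ and $\epsilon_0$ as in Theorem~\ref{thm:number}, put
\[
\mathcal F=\{f\in\Cc(W_T):\|f\|<\epsilon_0,\ SKf\in\mathcal O_{q_1}\cap\mathcal O_{q_2}\},
\]
and write $u_j^f=\Phi_{q_j}^{-1}(SKf)$ whenever $SKf\in\mathcal O_{q_j}$. If $\mathcal Mu_1^f=\mathcal Mu_2^f$ for all $f\in\mathcal F$, then the conclusions of Theorem~\ref{thm:number} hold.
\end{prop}

\begin{proof}
\textbf{Step 1: Linearization.} Let $f\in\mathcal F$ and $g\in\Cc(W_T)$. Then $f+\mu g\in\mathcal F$ for small $\mu$, and
\[
\partial_\mu u_j^{f+\mu g}\big|_{\mu=0}=S_{a_j}Kg,\qquad a_j=\partial_zq_j[u_j^f].
\]
Differentiating the hypothesis and using Lemma~\ref{lem:linear}, we find $a_1=a_2$. Hence the two derivatives are equal for every $g$. It follows that $u_1^f-u_2^f$ is constant along every line segment contained in $\mathcal F$. Note also that $u_1^f=u_2^f$ implies $q_1[u_1^f]=q_2[u_1^f]$, since $S$ is injective.

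\textbf{Step 2: Small inputs.} Let $\Sigma\subset\Omega_T$ be compact, and choose $v\in\Cc(\Omega_T)$ with $v=1$ on $\Sigma$. By (P.2),
\[
\Phi_{q_1}'(0)v=\lim_{\lambda\to0}\lambda^{-1}\Phi_{q_1}(\lambda v)\in\overline{\mathcal R}.
\]
So there is $g\in\Cc(W_T)$ such that $w=\Phi_{q_1}'(0)^{-1}SKg$ satisfies $\|w-v\|_{L^\infty}\le1/2$. Choose $\lambda_0>0$ such that $\lambda g\in\mathcal F$ and $\|u_1^{\lambda g}-\lambda w\|_{L^\infty}\le|\lambda|/4$ for $|\lambda|\le\lambda_0$. Since $u_1^0=u_2^0=0$, Step 1 gives $q_1[u_1^{\lambda g}]=q_2[u_1^{\lambda g}]$ for these $\lambda$. On $\Sigma$ we have $u_1^{\lambda_0g}\ge\lambda_0/4$ and $u_1^{-\lambda_0g}\le-\lambda_0/4$. Lemma~\ref{lem:sweep} gives the first conclusion, with $\rho=\lambda_0/4$.

\textbf{Step 3: Continuation.} Let $\epsilon_0=\infty$, and fix $v\in\Cc(\Omega_T)$ and $\epsilon>0$. The continuous curve $\Phi_{q_1}(\lambda v)$, $0\le\lambda\le1$, starts at $0$ and lies in $\overline{\mathcal R}\cap\mathcal O_{q_1}$. It is therefore a uniform limit in $X$ of curves $SKf_\lambda$, where $\lambda\mapsto f_\lambda$ is a polygonal path in $\Cc(W_T)$ with $f_0=0$. Take an approximation so close that $SKf_\lambda\in\mathcal O_{q_1}$ for all $\lambda$ and $\|u_1^{f_1}-v\|_X\le\epsilon$. The set
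\[
\Gamma=\{\lambda\in[0,1]:q_1[u_1^{f_\lambda}]=q_2[u_1^{f_\lambda}]\}
\]
is closed and contains $0$. If $\lambda\in\Gamma$, then $\Phi_{q_2}(u_1^{f_\lambda})=SKf_\lambda$. Thus $SKf_\lambda\in\mathcal O_{q_2}$ and $u_2^{f_\lambda}=u_1^{f_\lambda}$. Since $\mathcal O_{q_2}$ is open, $f_\mu\in\mathcal F$ for $\mu$ near $\lambda$, and Step 1 shows that these $\mu$ lie in $\Gamma$. Hence $\Gamma=[0,1]$. Taking $\lambda=1$ and letting $\epsilon\to0$ gives \eqref{eq:allv}, so $q_1=q_2$ as in Section~\ref{sec:open}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}, and of Theorem~\ref{thm:wave}{\rm(ii)} for $2s>n$]
Take $X=X_\infty$. Property (P.1) holds by Proposition~\ref{prop:wp}. Property (P.2) follows from $\Phi_q(v)=S(Pv+q[v])$, Lemma~\ref{lem:dense}, and the boundedness of $S:L^p(\Omega_T)\to X_\infty$. We have $\mathcal F\subset\mathcal D_{q_1}\cap\mathcal D_{q_2}$, so by \eqref{eq:output} the hypothesis of Proposition~\ref{prop:C1} is satisfied.
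\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ray}]
Given $f$, take $R=1+Te^{bT}\|Kf\|_{L^\infty}$ in \eqref{eq:split}. The function $q_j^\flat$ is globally Lipschitz in $z$, so Picard iteration gives a bounded solution $u$ for $q_j^\flat$. We can write $q_j^\flat[u]=au$ with $a$ bounded and $a\ge-b$. Lemma~\ref{lem:max} gives $|u|\le R$, so $u$ is a solution for $q_j$. Thus $\mathcal D_{q_j}=\Cc(W_T)$.

Let $u_\lambda$ be the solution for $q_1$ with input $\lambda g$. It is a $C^1$ function of $\lambda$ with values in $X_\infty$, by Proposition~\ref{prop:wp}, and $q_1[u_\lambda]=q_2[u_\lambda]$ by Lemma~\ref{lem:same}. Let $\Sigma\subset J\times\Omega$ be compact and $\rho>0$. Choose $v\in\Cc(J\times\Omega)$ with $v=\rho$ on $\Sigma$. The function $F=Pv+q_1[v]$ is bounded and vanishes for $t$ outside a compact set $J'\subset J$. Moreover $Kg\ge0$, and $Kg$ has a positive minimum on $J'\times\overline\Omega$. Hence $\lambda Kg\ge F$ for large $\lambda$.

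For some bounded $a$ we have $u_\lambda-v=S_a(\lambda Kg-F)$. Lemma~\ref{lem:max} gives $u_\lambda\ge\rho$ on $\Sigma$ for large $\lambda$. The same argument with $-v$ gives $u_{-\lambda}\le-\rho$ on $\Sigma$ for large $\lambda$. By Lemma~\ref{lem:sweep}, $q_1=q_2$ on $\Sigma\times[-\rho,\rho]$, and $\Sigma$ and $\rho$ were arbitrary.
\end{proof}

\section{The fractional wave equation without growth conditions}\label{sec:wave}

Let $\ell=2$. It remains to find a space with (P.1) and (P.2) under (H.5). Additional Sobolev regularity in $x$ is limited by the behavior of solutions at $\partial\Omega$; see \cite[Appendix~B]{KMS23}. We differentiate only in time, and use the equation to trade time derivatives for integrability in $x$.

Let $k=2m>n/(2s)$ be as in (H.5), and put
\[
\tilde X=L^\infty(\Omega_T)\cap H^k(0,T;L^2(\Omega)),\qquad X=\{u\in\tilde X:\partial_t^ju(0)=0\text{ for }0\le j<k\}.
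\]
Both spaces carry the sum of the two norms, and both embed continuously in $X_\infty$. We also write
\[
|u|_*=\sum_{j=1}^k\|\partial_t^ju\|_{L^{2k/j}(\Omega_T)}.
\]
The first lemma is the usual Moser estimate, applied in the time variable.

\begin{lem}\label{lem:Moser}
We have $|u|_*\le C\|u\|_{\tilde X}$ and $\|uw\|_{\tilde X}\le C\|u\|_{\tilde X}\|w\|_{\tilde X}$, and $X$ is an ideal in $\tilde X$. Let $h(t,x,z,\zeta)$ be measurable in $x$ and $C^k$ in $(t,z,\zeta)$. Suppose that these derivatives, of orders $0$ to $k$, are bounded when $(z,\zeta)$ is bounded. Then $(u,w)\mapsto h(\cdot,u,w)$ maps bounded subsets of $\tilde X\times\tilde X$ to bounded subsets of $\tilde X$.
\end{lem}

\begin{proof}
For almost every $x$, the Gagliardo--Nirenberg inequality on $(0,T)$ \cite{Nir59} gives
\[
\int_0^T|\partial_t^ju(t,x)|^{2k/j}\dd t\le C\|u\|_{L^\infty(\Omega_T)}^{2k/j-2}\|u(\cdot,x)\|_{H^k(0,T)}^2\qquad(1\le j\le k).
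\]
Integration in $x$ proves the first bound. Now apply the product and chain rules in $t$, for fixed $x$. A time derivative of order at most $k$ of $uw$ or of $h(\cdot,u,w)$ is a finite sum of bounded functions multiplied by products $\prod_\nu\partial_t^{j_\nu}u_\nu$. Here $u_\nu\in\{u,w\}$, $j_\nu\ge1$ and $\sum_\nu j_\nu\le k$. Since $\sum_\nu j_\nu/(2k)\le1/2$, H\"older's inequality and the first bound control these products in $L^2(\Omega_T)$. The ideal property follows from Leibniz's rule at $t=0$.
\end{proof}

\begin{lem}[$L^\infty$ bound]\label{lem:waveinfty}
The operator $S:X\to X$ is compact, and $\|SF\|_X\le C|F|_*$ for $F\in X$.
\end{lem}

\begin{proof}
We first note that, for integers $i\ge1$ and $2\le r<\infty$,
\begin{equation}\label{eq:Ainv}
A^{-i}:L^r(\Omega)\to L^\infty(\Omega)\quad\text{is compact if }i>\frac n{2sr}.
\end{equation}
Indeed, $(i-1)!\,A^{-i}=\int_0^\infty t^{i-1}e^{-tA}\dd t$. By \eqref{eq:semigroup}, the integral over $(0,\eta)$ tends to zero in operator norm as $\eta\to0$. The integral over $(\eta,\infty)$ is a compact operator on $L^2(\Omega)$ followed by the bounded map $e^{-\eta A/2}:L^2(\Omega)\to L^\infty(\Omega)$.

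Let $F\in X$ and $w=SF$. The vanishing initial values of $F$ give $\partial_t^jw=S\partial_t^jF$ for $j\le k$, and also $\|F\|_{H^k(0,T;L^2)}\le C|F|_*$. Hence $\partial_t^jw(0)=0$ and $\|w\|_{H^k(0,T;L^2)}\le C|F|_*$. By \eqref{eq:compact}, $S$ is compact from $X$ to $H^k(0,T;L^2(\Omega))$.

For $j\le k-2$, the equation gives $\partial_t^jw=A^{-1}(\partial_t^jF-\partial_t^{j+2}w)$. Iterating this, we get
\begin{equation}\label{eq:expand}
w=\sum_{j=0}^{m-1}(-1)^jA^{-j-1}\partial_t^{2j}F+(-1)^mA^{-m}S\partial_t^kF.
\end{equation}
For $j<m$ put $r_j=2k/(2j+1)>2$. Since $\partial_t^{2j}F(t)=\int_0^t\partial_t^{2j+1}F(r)\dd r$, the norm of $\partial_t^{2j}F$ in $C^{1/2}([0,T];L^{r_j}(\Omega))$ is at most $C|F|_*$. Moreover,
\[
\frac n{2sr_j}=\frac n{2sk}\Big(j+\frac12\Big)<j+1.
\]
By \eqref{eq:Ainv}, the $j$th term of \eqref{eq:expand} has norm at most $C|F|_*$ in $C([0,T];L^\infty(\Omega))$. By \eqref{eq:Ainv} and the Arzel\`a--Ascoli theorem, it defines a compact operator from $X$ to this space. The last term has the same two properties, by \eqref{eq:compact} and \eqref{eq:Ainv} with $r=2$, because $m>n/(4s)$.
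\end{proof}

\begin{prop}\label{prop:waveP}
If $q$ satisfies {\rm(H.5)}, then $X$ satisfies {\rm(P.1)} and {\rm(P.2)}. In particular, for all $n\ge1$ and $0<s<1$, problem \eqref{eq:wave} has a unique bounded solution whenever $|Kf|_*$ is sufficiently small.
\end{prop}

\begin{proof}
We have $Kf\in X$, so $\mathcal R\subset X$. By Taylor's formula there are functions $h_1,h_2,h_3$ as in Lemma~\ref{lem:Moser} such that
\begin{gather*}
q[u]=u\,h_1(\cdot,u,0),\qquad\partial_zq[u+w]-\partial_zq[u]=w\,h_2(\cdot,u,w),\\
q[u+w]-q[u]-\partial_zq[u]\,w=w^2h_3(\cdot,u,w).
\end{gather*}
By that lemma, $u\mapsto q[u]$ is a $C^1$ map from $X$ to $X$, and its derivative is multiplication by $\partial_zq[u]\in\tilde X$. By Lemma~\ref{lem:waveinfty}, $\Phi_q$ is $C^1$ and $\Phi_q'(u)$ is a compact perturbation of the identity. This operator is injective, even on $L^2(\Omega_T)$, so it is invertible on $X$. This proves (P.1).

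Let $v\in\Cc(\Omega_T)$ and $F=Pv+q[v]$. Then $F$ vanishes near $t=0$ and $t=T$, and $\partial_t^jF\in L^\infty(\Omega_T)$ for $j\le k$. By Lemma~\ref{lem:dense}, there are $f_i\in\Cc(W_T)$ with $Kf_i\to F$ in $W^{k,2k}(0,T;L^{2k}(\Omega))$. Hence
\[
\|SKf_i-\Phi_q(v)\|_X=\|S(Kf_i-F)\|_X\le C|Kf_i-F|_*\to0,
\]
which is (P.2). The last claim follows from Proposition~\ref{prop:wp} and Lemma~\ref{lem:waveinfty}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:wave}]
Condition (H.5) implies (H.3). By Proposition~\ref{prop:waveP} and \eqref{eq:output}, we may apply Proposition~\ref{prop:C1} with the space $X$ above.
\end{proof}

\appendix

\section{Discussion of the hypotheses}\label{sec:disc}

Some normalization is necessary when only one point is observed. Choose nonzero $\theta\in\Cc((0,T))$ and $\phi\in\Cc(\Omega)$ with $(\phi,\kappa_y)=0$, and put $d=\theta\phi$. Let $q_1=0$ and $q_2(t,x,z)=-(Pd)(t,x)$. These functions are admissible and different. Their solutions are $SKf$ and $SKf+d$, which have the same data at $y$ by \eqref{eq:output}. Thus case (b) fails for both equations if (H.2) is dropped.

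Small inputs cannot determine $q$ for all $z$. Let $\ell=1$ and $q_1=0$, and let $q_2$ satisfy (H.3) and vanish for $|z|\le1$. If $T\|Kf\|_{L^\infty}\le1$, then $SKf$ solves both problems, by \eqref{eq:S}. So the conclusion of Theorem~\ref{thm:number} for finite $\epsilon_0$ must in general be local in $z$.

Two questions are not settled here. The proof of Proposition~\ref{prop:Runge} gives no bound on the inputs, and we make no claim about stability. For the wave equation with $2s\le n$, we do not treat nonlinearities that satisfy neither (H.4) nor (H.5).

\end{document}
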